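\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the width of a polynomial in an algebra spanned by its values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bre\v{s}ar and Mart\'{\i}nez asked which noncommutative polynomials have finite width in every unital algebra that is spanned by their values. We solve this problem for all polynomials over an infinite field and for multilinear polynomials over any commutative ring.

In characteristic zero, a nonzero polynomial without constant term has this property if and only if it is not a sum of commutators.
\end{abstract}

\section{Introduction}

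Let $K$ be a commutative ring, let $f\in K\langle x_{1},\ldots ,x_{n}\rangle $ be a noncommutative polynomial and let $A$ be a $K$-algebra. Rings and algebras are associative and unital throughout. Let $f(A)$ denote the set of values of $f$ in $A$. The \emph{width} of $f$ in $A$ is the least $N\leq \infty $ such that every element of the span of $f(A)$ is a linear combination of $N$ values. We say that $f$ \emph{spans} $A$ if $f(A)$ does. We call $f$ \emph{tame} if it has finite width in every $K$-algebra that it spans.

The \emph{cyclic derivative} $\partial _{i}$ of Rota, Sagan and Stein \cite{rss} is the linear map given on monomials by
\[
\partial _{i}w=\sum_{w=ux_{i}v}vu .
\]
Put $\nabla f=(\partial _{1}f,\ldots ,\partial _{n}f)$. We say that $\nabla f$ \emph{vanishes on} $A$ if every $\partial _{i}f$ is a polynomial identity of $A$. Our main result describes the tame polynomials in these terms.

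\begin{theorem}
\label{main}Let $K$ be an infinite field. A nonconstant polynomial $f$ is tame if and only if $\nabla f\neq 0$ and there is no $m\geq 1$ such that $f$ spans $M_{m}(K)$ and $\nabla f$ vanishes on $M_{m}(K)$.
\end{theorem}

Only finitely many $m$ have to be tested, since $M_{m}(K)$ has no nonzero identity of degree less than $2m$. In characteristic zero the matrices disappear from the criterion. Let $\bar{f}$ be the image of $f$ in the commutative ring $K[x_{1},\ldots ,x_{n}]$.

\begin{corollary}
\label{zero}Let $K$ be a field of characteristic zero and let $f$ be nonconstant. If $f(0)=0$, then $f$ is tame if and only if it is not a sum of commutators. If $f(0)\neq 0$, then $f$ is tame if and only if $\bar{f}$ is nonconstant.
\end{corollary}

For example, in characteristic zero $[x,y]^{2}$ is tame, while $[x,y]$, $[[x,y],y]$ and $1+[x,y]^{2}$ are not.

The problem of finding the tame polynomials was posed by Bre\v{s}ar and Mart\'{\i}nez \cite[Section 4.4]{bm}, who describe it as largely open. They record two examples. One is $x^{k}$ over a field of characteristic zero \cite{vas}. The other is $[x_{1},x_{2}][x_{3},x_{4}]$ over any $K$, by a theorem of Gardella and Thiel \cite{gt}. The second example is covered by our next result, in which $K$ is arbitrary.

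\begin{theorem}
\label{multi}Let $K$ be a commutative ring and let $f$ be multilinear in $x_{1},\ldots ,x_{n}$, where $n\geq 1$. Then $f$ is tame if and only if every prime ideal of $K$ that contains the coefficients of $\partial _{1}f$ also contains the coefficients of $f$.
\end{theorem}

Thus over a nonzero ring $K$ the standard polynomial of degree $n$ is tame exactly when $n$ is odd and invertible in $K$. The two theorems do not cover non-multilinear polynomials over other base rings. The first remaining case is the following.

\bigskip

\noindent \textbf{Question 1. }\textit{Which polynomials over a finite field are tame?}

\bigskip

For general polynomials, bounds on the width have been studied mostly in special classes of algebras. Bre\v{s}ar \cite{bre} obtained such bounds in matrix algebras $M_{n}(B)$. Pop \cite{pop} proved that in a unital $C^{\ast }$-algebra without tracial states every element is a sum of a bounded number of commutators, and Robert \cite{rob1} studied spans of polynomial values in $C^{\ast }$-algebras by means of Lie ideals. Robert \cite{rob2} also constructed a simple $C^{\ast }$-algebra of infinite commutator width; it has a trace, so it is not spanned by commutators. Rings spanned by commutators were investigated by Mesyan \cite{mes}.

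The necessity of the condition $\nabla f\neq 0$ is witnessed by a single algebra. Taking $f=[x,y]$ below shows that Pop's theorem has no purely algebraic analogue.

\begin{theorem}
\label{one}Let $K$ be an infinite field. There is a $K$-algebra $A$ such that every nonconstant polynomial $f$ spans $A$, and $f$ has finite width in $A$ if and only if $\nabla f\neq 0$.
\end{theorem}

\section{Proofs}

We first fix some notation. Throughout this section, either $K$ is an infinite field or $f$ is multilinear. A subset of $A$ is \emph{bounded} (with respect to $f$) if for some $N<\infty $ each of its elements is a linear combination of $N$ values of $f$. Finite unions and finite sums of bounded sets are bounded, and so is the set of scalar multiples of a bounded set. For $S\subseteq A$ put
\[
SS=\{ss^{\prime }\mid s,s^{\prime }\in S\},\qquad [S,A]=\{[s,b]\mid s\in S,\ b\in A\}.
\]
No spans are taken here. We will often use the identity
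\begin{equation}
\lbrack ss^{\prime },b]=[s,s^{\prime }b]+[s^{\prime },bs].  \label{prod}
\end{equation}

For $a\in A^{n}$ and $b\in A$ let $D_{i}f(a;b)$ be the coefficient of $t$ in
\[
f(a_{1},\ldots ,a_{i}+tb,\ldots ,a_{n}).
\]
For a monomial $w$ this is the sum of $u(a)\,b\,v(a)$ over all factorizations $w=ux_{i}v$. As $ubv-bvu=[u,bv]$, there is a number $C$ depending only on $f$ such that
\begin{equation}
D_{i}f(a;b)-b\,\partial _{i}f(a)\text{ is a sum of }C\text{ commutators.}  \label{cyc}
\end{equation}
Each $\partial _{i}$ annihilates commutators, because $\partial _{i}(uv)=\partial _{i}(vu)$ for monomials $u$ and $v$.

We need two standard facts on polynomial identities, see \cite{row}. The first, mentioned above, is that $s\times s$ matrices over a field satisfy no nonzero identity of degree less than $2s$. The second is Kaplansky's theorem: a simple algebra that satisfies a nonzero identity over its centre is finite dimensional over its centre.

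The first lemma is a quantitative form of the known fact that the span of $f(A)$ is a Lie ideal (see \cite{bk} and \cite{bre}).

\begin{lemma}
\label{lin}The set of all elements $D_{i}f(a;b)$ is bounded. If $S\subseteq A$ is bounded, then so are $[S,A]$ and $[SS,A]$.
\end{lemma}

\begin{proof}
If $f$ is multilinear, then $D_{i}f(a;b)$ is a value of $f$. If $K$ is an infinite field, then interpolation in $t$ expresses it as a linear combination of $\deg f+1$ values.

The map $z\mapsto \lbrack z,b]$ is a derivation, so
\[
\lbrack f(a),b]=\sum_{i=1}^{n}D_{i}f(a;[a_{i},b]).
\]
Hence $[f(A),A]$ is bounded, and by linearity so is $[S,A]$. For $[SS,A]$ apply (\ref{prod}).
\end{proof}

\bigskip

The next lemma is the source of our upper bounds. Its first part is Herstein's argument on Lie ideals \cite{her}, with the number of terms kept under control.

\begin{lemma}
\label{upper}Let $I$ be the ideal of $A$ generated by all $[c,d]$ with $c,d\in f(A)$. Assume that $A=I+I_{0}$ for some bounded ideal $I_{0}$, possibly zero.

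\begin{enumerate}
\item[(i)] The set of all commutators of $A$ is bounded.

\item[(ii)] If moreover the values of $\partial _{1}f,\ldots ,\partial _{n}f$ generate $A$ as an ideal, then $A$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lin} the set $S=f(A)\cup \lbrack f(A),A]$ is bounded. Let
\[
Z=\{[c,d]z\mid c,d\in f(A),\ z\in A\}.
\]
Since $[c,d]z=[c,dz]-d[c,z]$, we have $Z\subseteq S-SS$. Therefore $S_{1}=[Z,A]$ is bounded. Also, for $c,d\in f(A)$ and $p,z\in A$,
\begin{equation}
p[c,d]z=[c,d]zp-[[c,d]z,p]\in Z-S_{1}.  \label{left}
\end{equation}

Fix an expression
\[
1=y+\sum_{j=1}^{r}p_{j}[c_{j},d_{j}]q_{j}\qquad (y\in I_{0},\ c_{j},d_{j}\in f(A))
\]
and multiply it on the right by an arbitrary $x\in A$. By (\ref{left}), $x$ is the sum of one element of $I_{0}$, $r$ elements of $Z$ and $r$ elements of $-S_{1}$. The sets $[I_{0},A]$, $[Z,A]$ and $[S_{1},A]$ are bounded and $r$ is independent of $x$. This proves (i).

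By (i), (\ref{cyc}) and Lemma \ref{lin}, the set of all $b\,\partial _{i}f(a)$ is bounded. Since
\[
p\,\partial _{i}f(a)\,q=qp\,\partial _{i}f(a)+[p\,\partial _{i}f(a),q],
\]
the set $Y$ of all $p\,\partial _{i}f(a)\,q$ is bounded as well. Under the assumption of (ii), $1$ is a sum of $r^{\prime }$ elements of $Y$ for some $r^{\prime }$. As $Y$ is closed under multiplication by $A$, every element of $A$ is a sum of $r^{\prime }$ elements of $Y$.
\end{proof}

\begin{corollary}
\label{mat}Let $K$ be an infinite field and let $f$ be nonconstant. Assume that there is a unital homomorphism $M_{s}(K)\rightarrow A$ with $s>\deg f$. Then the set of commutators of $A$ is bounded. If $\nabla f\neq 0$, then $A$ is bounded.
\end{corollary}

\begin{proof}
Let $x$ and $x^{\prime }$ be disjoint tuples of variables. The polynomial $[f(x),f(x^{\prime })]$ is nonzero and has degree less than $2s$, so it has a nonzero value in $M_{s}(K)$. So does every nonzero $\partial _{i}f$. A nonzero element of $M_{s}(K)$ generates the unit ideal, so Lemma \ref{upper} applies with $I_{0}=0$.
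\end{proof}

\bigskip

We turn to Theorem \ref{one}. The algebra will consist of sequences of large matrices, taken modulo the ideal generated by a sequence of rank one idempotents. In this quotient no trace survives, but the \emph{rank} of the trace is still defined up to a small error.

\bigskip

\begin{proof}[Proof of Theorem \ref{one}]
Let $T$ be the algebra with generators $u_{i},v_{i}$ ($i\in \mathbb{N}$) and relations
\[
u_{i}u_{j}=v_{i}v_{j}=v_{i}u_{j}=0\qquad (i,j\in \mathbb{N}).
\]
It is graded as $T=T_{0}\oplus T_{1}\oplus T_{2}$, where $T_{0}=K$, the generators form a basis of $T_{1}$, and the $u_{i}v_{j}$ form a basis of $T_{2}$.

For $X\in M_{d}(T)$ let $\tr X\in T$ be the sum of the diagonal entries. Write the component of degree $2$ of $\tr X$ as $\sum \lambda _{ij}u_{i}v_{j}$ and let $\rho (X)$ be the rank of the matrix $(\lambda _{ij})$. Then $\rho $ is subadditive, does not increase under multiplication by scalars, and depends only on the component of degree $2$ of $X$. A product of two elements of $T_{1}$ has a coefficient matrix of rank at most $1$. Hence
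\begin{equation}
\rho (XY)\leq d^{2}\qquad (X,Y\in M_{d}(T_{1})).  \label{rank}
\end{equation}
Note also that $\tr(XY)=\tr(YX)$ whenever $Y\in M_{d}(K)$.

Let $d$ run through the numbers $1!,2!,3!,\ldots $ Inside $\prod_{d}M_{d}(T)$ put
\[
B_{0}=\prod_{d}M_{d}(K),\qquad B_{1}=\prod_{d}M_{d}(T_{1}),
\]
and let $B_{2}$ be the set of finite sums of products of two elements of $B_{1}$. Then $B=B_{0}\oplus B_{1}\oplus B_{2}$ is a graded subalgebra. Let $e\in B_{0}$ be the sequence whose terms are all equal to the matrix unit $e_{11}$, let $J$ be the ideal of $B$ generated by $e$, and let
\[
A=B/J.
\]

We first show that $A$ is spanned by commutators. The algebra $M_{d}(K)$ is generated by $\sigma _{d}=\sum_{i}e_{i,i+1}$ and its transpose $\tau _{d}$. Its commutators span the matrices of trace zero, so by (\ref{prod}) each such matrix has the form $[\sigma _{d},X]+[\tau _{d},Y]$. Expanding in a basis of $T_{1}$ gives the same statement for $M_{d}(T_{1})$, with $X,Y\in M_{d}(T_{1})$.

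Now let $b=(b_{d})\in B_{i}$, where $i$ is $0$ or $1$. The sequence $(\tr(b_{d})e_{11})$ is the product of an element of $B_{i}$ with $e$, so it lies in $J$. Subtracting it from $b$ leaves a sequence of matrices of trace zero. Hence, with $\sigma =(\sigma _{d})$ and $\tau =(\tau _{d})$,
\[
b\in \lbrack \sigma ,B_{i}]+[\tau ,B_{i}]+J.
\]
Finally, let $b,c\in B_{1}$. Let $b^{\prime }$ be the part of $b$ involving the $u_{i}$ and let $c^{\prime }$ be the part of $c$ involving the $v_{i}$. Then $bc=b^{\prime }c^{\prime }=[b^{\prime },c^{\prime }]$. So $B_{2}$ also consists of sums of commutators.

For every $s$ there is a unital homomorphism $M_{s}(K)\rightarrow A$. Indeed, map $M_{s}(K)$ block diagonally to $M_{d}(K)$ when $s$ divides $d$, and to zero for the finitely many other $d$. This map is unital modulo $J$, as $J$ contains the finitely supported sequences of $B_{0}$. By Corollary \ref{mat}, every nonconstant $f$ spans $A$, and it has finite width if $\nabla f\neq 0$.

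Assume now that $\nabla f=0$. We need two estimates. The first is
\begin{equation}
\rho (z_{d})=O(d)\qquad \text{for every fixed }z=(z_{d})\in J.  \label{ideal}
\end{equation}
The component of degree $2$ of $z$ is a finite sum of terms $bec$, $bcea$ and $aebc$ with $a\in B_{0}$ and $b,c\in B_{1}$. In coordinate $d$ their traces are
\[
\sum_{k=1}^{d}b_{k1}c_{1k},\qquad \sum_{k=1}^{d}(ab)_{1k}c_{k1},\qquad \sum_{k=1}^{d}b_{1k}(ca)_{k1},
\]
respectively. So each term contributes at most $d$ to $\rho (z_{d})$, and (\ref{ideal}) follows.

The second estimate is that for some $C$ depending only on $f$,
\begin{equation}
\rho (f(a))\leq Cd^{2}\qquad \text{for all }d\text{ and all }a\in M_{d}(T)^{n}.  \label{value}
\end{equation}
Write $a=a^{(0)}+a^{(1)}+a^{(2)}$ according to the grading. The component of degree $2$ of $f(a)$ is the sum of
\[
\sum_{i=1}^{n}D_{i}f(a^{(0)};a_{i}^{(2)})
\]
and at most $C$ products of two elements of $M_{d}(T_{1})$, one for each pair of positions in each monomial of $f$. The matrices $a_{i}^{(0)}$ have entries in $K$, so
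\[
\tr D_{i}f(a^{(0)};a_{i}^{(2)})=\tr\bigl(a_{i}^{(2)}\,\partial _{i}f(a^{(0)})\bigr)=0.
\]
Now (\ref{value}) follows from (\ref{rank}).

Fix $N$. For each $d$ choose $d\times d$ matrices $U_{1},\ldots ,U_{N}$ whose $Nd^{2}$ entries are distinct generators $u_{i}$, and $V_{1},\ldots ,V_{N}$ whose $Nd^{2}$ entries are distinct generators $v_{i}$. Put
\[
y_{d}=U_{1}V_{1}+\cdots +U_{N}V_{N}.
\]
Then $y=(y_{d})\in B_{2}$. The trace of $y_{d}$ is a sum of $Nd^{2}$ products $u_{i}v_{j}$ in which no generator is repeated, so $\rho (y_{d})=Nd^{2}$. If $y+J$ is a linear combination of $M$ values of $f$, then (\ref{ideal}) and (\ref{value}) give
\[
Nd^{2}\leq MCd^{2}+O(d).
\]
Letting $d\rightarrow \infty $ we get $N\leq MC$. Since $N$ was arbitrary, $f$ has infinite width in $A$.
\end{proof}

\bigskip

The elements of large length in this proof lie in a nilpotent ideal. We do not know whether proper ideals can be avoided.

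\bigskip

\noindent \textbf{Question 2. }\textit{Can a polynomial over an infinite field have infinite width in a simple algebra that it spans?}

\bigskip

\begin{proof}[Proof of Theorem \ref{multi}]
By multilinearity $f(x)=D_{1}f(x;x_{1})$. So by (\ref{cyc}),
\begin{equation}
f-x_{1}\partial _{1}f\text{ is a sum of commutators.}  \label{ml}
\end{equation}

Suppose that a prime ideal $\mathfrak{p}$ contains the coefficients of $\partial _{1}f$ but not all those of $f$. Let $L$ be an infinite field containing $K/\mathfrak{p}$. Over $L$ the polynomial $f$ is nonconstant, and $\nabla f=0$ by (\ref{ml}). Let $A$ be the $L$-algebra of Theorem \ref{one}. The set $f(A)$ is closed under multiplication by $L$, so its span and the width of $f$ are the same over $K$ as over $L$. Thus $f$ is not tame.

Conversely, suppose that there is no such prime and let $f$ span $A$. The ideal $I$ of Lemma \ref{upper} then contains all commutators. Let $\lambda $ be the sum of the coefficients of $f$. In the commutative algebra $A/I$ all values of $f$ are multiples of $\lambda $, so $A=I+\lambda A$. The ideal $\lambda A$ is bounded, since $\lambda b=f(b,1,\ldots ,1)$. By Lemma \ref{upper} it suffices to show that the values of $\partial _{1}f$ generate $A$ as an ideal.

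If they do not, then $\partial _{1}f$ is an identity of a simple quotient $B$ of $A$. The centre $F$ of $B$ is a field, so the kernel of $K\rightarrow F$ is prime. As $f$ spans $B$, it is nonzero over $F$, and by assumption so is $\partial _{1}f$. By Kaplansky's theorem $B$ is finite dimensional over $F$. Its reduced trace is a nonzero linear functional, and by (\ref{ml}) it vanishes on $f(B)$. This contradicts the fact that $f$ spans $B$.
\end{proof}

\bigskip

For Theorem \ref{main} we need one more family of examples. It is built from a commutative algebra with an idempotent ideal whose elements require arbitrarily many products. The lower bound below is the usual estimate of the strength of a polynomial by its singular locus, compare \cite{ah}.

Let $K$ be a field and let $\ell $ be a prime different from its characteristic. Let
\[
R=\bigcup_{r\geq 0}K\bigl[t_{1}^{1/\ell ^{r}},t_{2}^{1/\ell ^{r}},\ldots \bigr]
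\]
and let $\mathfrak{m}$ be the ideal spanned by the monomials other than $1$. Thus $R=K\oplus \mathfrak{m}$.

\begin{lemma}
\label{strength}If $t_{1}+\cdots +t_{N}=y_{1}z_{1}+\cdots +y_{M}z_{M}$ with $y_{j},z_{j}\in \mathfrak{m}$, then $N\leq 2M$.
\end{lemma}

\begin{proof}
The equation holds in a polynomial ring $K[w_{1},\ldots ,w_{k}]$, where $k\geq N$ and $t_{i}=w_{i}^{q}$ for some power $q>1$ of $\ell $. The $y_{j}$ and $z_{j}$ have no constant terms, so they generate a proper ideal $\mathfrak{a}$ of this ring. Differentiating the equation shows that $w_{i}^{q-1}\in \mathfrak{a}$ for $i\leq N$. A minimal prime over $\mathfrak{a}$ therefore contains $w_{1},\ldots ,w_{N}$ and has height at least $N$. By Krull's height theorem its height is at most $2M$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $f$ satisfies the conditions of the theorem and spans $A$. We show that $A$ is bounded.

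If $\bar{f}\neq 0$, then $f$ spans $M_{1}(K)=K$. So there are $i$ and $\alpha \in K^{n}$ with $\partial _{i}f(\alpha )\neq 0$. Since $D_{i}f(\alpha ;b)=\partial _{i}f(\alpha )\,b$ for all $b\in A$, Lemma \ref{lin} shows that $A$ is bounded.

Let $\bar{f}=0$. As $f$ spans $A$, the ideal $I$ of Lemma \ref{upper} contains all commutators. Hence it contains $f(A)$, and so $I=A$. It remains to show that the values of the $\partial _{i}f$ generate $A$ as an ideal.

Otherwise $\nabla f$ vanishes on a simple quotient $B$ of $A$. Since $\nabla f\neq 0$, Kaplansky's theorem shows that $B$ is finite dimensional over its centre $F$. So $B\otimes _{F}\bar{F}\cong M_{m}(\bar{F})$ for some $m$, where $\bar{F}$ is an algebraic closure of $F$. As $F$ is infinite, $\nabla f$ vanishes on $M_{m}(\bar{F})$, and in particular on $M_{m}(K)$. By assumption $f$ does not span $M_{m}(K)$, so some nonzero linear functional $\varphi $ on $M_{m}(K)$ annihilates its values. As $K$ is infinite, the $\bar{F}$-linear extension of $\varphi $ annihilates all values of $f$ in $M_{m}(\bar{F})$. But $f(B)$ spans $B$, and $B$ spans $M_{m}(\bar{F})$ over $\bar{F}$, a contradiction. So $f$ is tame.

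We now prove necessity. If $\nabla f=0$, then $f$ is not tame by Theorem \ref{one}. Assume therefore that $\nabla f\neq 0$, that $f$ spans $M_{m}(K)$ and that $\nabla f$ vanishes on $M_{m}(K)$. Choose a multiple $s>\deg f$ of $m$, embed $M_{m}(K)$ block diagonally in $M_{s}(K)$, and let
\[
A=M_{m}(K)\oplus M_{s}(\mathfrak{m})\subseteq M_{s}(R).
\]
This is a unital subalgebra. We claim that $f$ spans $A$ and has infinite width in it.

Choose a homogeneous component $f_{k}$ of $f$, of degree $k\geq 1$, and an index $i$ with $\partial _{i}f_{k}\neq 0$. Let
\[
h(x_{1},\ldots ,x_{n},y)=D_{i}f_{k}(x;y).
\]
Interpolating $f(\lambda a)$ in $\lambda \in K$ shows that the span of $f(A)$ contains $f_{k}(A)$. By Lemma \ref{lin} it then contains $h(A)$. The cyclic derivative of $h$ with respect to $y$ is $\partial _{i}f_{k}\neq 0$, so $h$ spans $M_{s}(K)$ by Corollary \ref{mat}.

Every monomial $\nu \in \mathfrak{m}$ can be written as $\varepsilon ^{k-1}\mu $ with monomials $\varepsilon ,\mu \in \mathfrak{m}$: take $\varepsilon =\nu ^{1/\ell ^{r}}$ with $\ell ^{r}\geq k$. For $a\in M_{s}(K)^{n}$ and $b\in M_{s}(K)$ we get
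\[
\nu \,h(a,b)=h(\varepsilon a,\mu b)\in h(A).
\]
So the span of $f(A)$ contains $M_{s}(\mathfrak{m})$. It contains $M_{m}(K)$ by assumption, and hence $f$ spans $A$.

Let $a=\alpha +\beta $ with $\alpha \in M_{m}(K)^{n}$ and $\beta \in M_{s}(\mathfrak{m})^{n}$. Expanding the monomials of $f$ gives
\[
f(a)=f(\alpha )+\sum_{j=1}^{n}D_{j}f(\alpha ;\beta _{j})+E,
\]
where $E$ is a sum of products of two elements of $M_{s}(\mathfrak{m})$, the number of which depends only on $f$. Since $R$ is commutative, (\ref{cyc}) gives
\[
\tr D_{j}f(\alpha ;\beta _{j})=\tr\bigl(\beta _{j}\,\partial _{j}f(\alpha )\bigr)=0.
\]
Thus there is a number $C$, depending only on $f$ and $s$, such that the $\mathfrak{m}$-component of $\tr f(a)$ is a sum of $C$ products of two elements of $\mathfrak{m}$.

Suppose that $(t_{1}+\cdots +t_{N})e_{11}\in A$ is a linear combination of $M$ values of $f$. Taking traces and applying Lemma \ref{strength} we obtain $N\leq 2CM$. Since $N$ is arbitrary, $f$ has infinite width in $A$, so it is not tame.
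\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \ref{zero}]
Let $f(0)=0$. If $\nabla f$ vanishes on $M_{m}(K)$, then by (\ref{cyc}) the polynomial function $a\mapsto \tr f(a)$ on $M_{m}(K)^{n}$ has zero differential. In characteristic zero it is then constant, hence zero, and $f$ does not span $M_{m}(K)$. So by Theorem \ref{main}, $f$ is tame exactly when $\nabla f\neq 0$.

If $f$ is a sum of commutators, then $\nabla f=0$. Conversely, if $\nabla f=0$, then $\nabla f_{k}=0$ for each homogeneous component $f_{k}$ of degree $k\geq 1$. By (\ref{cyc}),
\[
kf_{k}=\sum_{i=1}^{n}D_{i}f_{k}(x;x_{i})
\]
is then a sum of commutators, and therefore so is $f$.

Now let $f(0)\neq 0$, so that $f$ spans $K$. On $K^{n}$ the polynomial $\partial _{i}f$ agrees with the ordinary partial derivative of $\bar{f}$ with respect to $x_{i}$. If $\bar{f}$ is constant, then $\nabla f$ vanishes on $K$ and $f$ is not tame. Otherwise $\nabla f$ is nonzero at some tuple of scalar matrices in every $M_{m}(K)$, and $f$ is tame.
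\end{proof}

\bigskip

\noindent \textbf{Remark on Question 1.} Over a finite field there may be too few scalars for the interpolation in Lemma \ref{lin}, on which all our upper bounds depend. For this reason the present proofs apply over a finite field only to multilinear polynomials.

\begin{thebibliography}{99}
\bibitem{ah} T. Ananyan and M. Hochster, Small subalgebras of polynomial rings and Stillman's conjecture, J. Amer. Math. Soc. 33 (2020).

\bibitem{bre} M. Bre\v{s}ar, Commutators and images of noncommutative polynomials, Adv. Math. 374 (2020).

\bibitem{bk} M. Bre\v{s}ar and I. Klep, Values of noncommutative polynomials, Lie skew-ideals and tracial Nullstellens\"{a}tze, Math. Res. Lett. 16 (2009).

\bibitem{bm} M. Bre\v{s}ar and C. Mart\'{\i}nez, Waring problems across algebra, arXiv:2603.07033 (2026).

\bibitem{gt} E. Gardella and H. Thiel, Rings and $C^{\ast }$-algebras generated by commutators, J. Algebra 662 (2025).

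\bibitem{her} I. N. Herstein, Topics in Ring Theory, University of Chicago Press, 1969.

\bibitem{mes} Z. Mesyan, Commutator rings, Bull. Austral. Math. Soc. 74 (2006).

\bibitem{pop} C. Pop, Finite sums of commutators, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{rob2} L. Robert, Nuclear dimension and sums of commutators, Indiana Univ. Math. J. 64 (2015).

\bibitem{rob1} L. Robert, On the Lie ideals of $C^{\ast }$-algebras, J. Operator Theory 75 (2016).

\bibitem{rss} G.-C. Rota, B. Sagan and P. R. Stein, A cyclic derivative in noncommutative algebra, J. Algebra 64 (1980).

\bibitem{row} L. H. Rowen, Polynomial Identities in Ring Theory, Academic Press, 1980.

\bibitem{vas} L. N. Vaserstein, Waring's problem for algebras over fields, J. Number Theory 26 (1987).
\end{thebibliography}

\end{document}
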